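\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Instability of Modulated Amplitude Waves in Shallow Superlattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study extended standing waves of the Gross-Pitaevskii equation in shallow periodic and quasiperiodic superlattices. Porter and Kevrekidis constructed these modulated amplitude waves perturbatively and found them typically stable in simulations. We prove that, on the line, they are typically spectrally unstable. For a repulsive condensate, this holds for any finite number of lattice wavenumbers, in any ratios, and for waves of any wavelength, apart from a discrete set of amplitudes. Non-resonant waves and resonances of every order are included. We obtain closed-form lower bounds on the growth rate. They are proportional to the square root of the lattice depth at subharmonic resonances and to the depth itself otherwise. We also treat weak nonlinearity of either sign in periodic superlattices. A harmonicity argument for Lyapunov exponents carries instability from the averaged equations to the exact ones, with no small-divisor condition.
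\end{abstract}

\subsection*{MSC: 35Q55, 35B35, 37N20}
\subsection*{Keywords: Bose-Einstein condensates, superlattices, spectral instability, averaging}

\section{Introduction}

A dilute gas of bosons at sufficiently low temperature forms a Bose-Einstein condensate (BEC), in which most atoms share one wavefunction. Under tight transverse confinement, this wavefunction obeys the one-dimensional Gross-Pitaevskii (GP) equation \cite{dalfovo}. In dimensionless form,
\begin{equation}
 iu_t=-u_{xx}+g|u|^2u+\e W(x)u\,, \label{gp}
\end{equation}
where $g>0$ for repulsive atoms and $g<0$ for attractive ones. Superposed optical standing waves produce a superlattice, which can be periodic \cite{peil} or quasiperiodic \cite{roati}. We write it as
\begin{equation}
 W(x)=\sum_{\kappa\in\cK}w_\kappa e^{i\kappa x}\,,\qquad w_{-\kappa}=\bar w_\kappa\neq0\,,
\end{equation}
where $\cK=-\cK$ is a finite, nonempty set of nonzero real numbers. The main example is the two-color lattice $V_1\cos\kappa_1x+V_2\cos\kappa_2x$, together with its translates.

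Porter and Kevrekidis \cite{pk} studied extended standing waves in two-color lattices, known as modulated amplitude waves (MAWs). They approximated non-resonant, harmonic and ultrasubharmonic waves by multiple scales, and subharmonic waves by Hamiltonian perturbation theory. Simulations in periodic boxes led them to regard these states as typically stable. Quasiperiodic lattices could not be simulated in that way. Rigorous work on the spatial dynamics has since produced invariant tori \cite{vannoort,corsi}, and stationary states in quasiperiodic lattices have been studied by symbolic coding \cite{alfimov}. Our concern is stability in time.

Without a lattice, the periodic waves of a repulsive BEC are spectrally stable \cite{bdn} and orbitally stable against subharmonic perturbations \cite{gallay}. They do, however, carry a band of negative-energy excitations \cite{martone}. With a lattice, the closest rigorous results that we know are those of Bronski and Rapti \cite{br}, which concern periodic potentials. They proved instability when zero is interior to a band of the operator $L_+$ defined below, and for small waves at alternate band edges. They also argued that collisions of modes of opposite Krein signature generically destabilize small waves. Numerical and perturbative studies have found instabilities in optical lattices \cite{wu}, in elliptic-function potentials \cite{bcdkp,beyond}, and in discrete chains \cite{morgante}. Pelinovsky and Kevrekidis \cite{pelkev} showed that a single dark soliton is unstable at both the maxima and the minima of the effective potential created by a weak localized defect. Section \ref{sub} gives the counterpart of that phenomenon for extended waves.

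In this paper, we prove instability of repulsive MAWs at finite amplitude, at resonances of every order, and for commensurate and incommensurate lattices alike. There are two main steps. First, we evaluate exactly the coupling that the lattice induces between modes of positive and negative energy, so that its nonvanishing can be proved and need not be assumed. Second, we show that unstable spectrum of an averaged problem survives in the exact one, even when Floquet theory is unavailable.

The paper is arranged as follows. Section \ref{maw} defines the waves and states the main theorem. Section \ref{slow} treats non-resonant, harmonic and ultrasubharmonic waves, including the weakly nonlinear regime of \cite{pk}. Section \ref{sub} treats subharmonic waves, and Section \ref{conc} concludes.

\section{Modulated Amplitude Waves}\label{maw}

A standing wave $u=R(x)e^{-i\mu t}$ with real $R$ satisfies
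\begin{equation}
 R''+\mu R-gR^3-\e WR=0\,. \label{ode}
\end{equation}
Except in Section \ref{weak}, we take $g>0$ and scale it to $g=2$. Up to translation and rescaling, the nonconstant periodic solutions at $\e=0$ are
\begin{equation}
 U(x)=k\,\mathrm{sn}(x,k)\,,\qquad m=k^2\in(0,1)\,,\qquad \mu=1+m\,,\qquad U'^2=(1-U^2)(m-U^2)\,. \label{U}
\end{equation}
We use the standard notation and identities for elliptic functions \cite{ww}, with quarter periods $K$ and $K'$ and with $k'^2=1-m$. The wavenumber of $U$ is $\Omega=\pi/(2K)$. Brackets denote spatial means, and $\rho=\av{U^2}\in(0,m)$.

We call the ratios $\kappa/\Omega$, together with the coefficients $w_\kappa$, the \emph{configuration}. Varying $k$ at a fixed configuration amounts to varying the amplitude of a wave of given wavelength and position in a given lattice. The configuration is \emph{subharmonic} if $\cK$ meets $2\Omega\Z$. We set
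\[
 \delta=\sqrt\e\quad\text{for subharmonic configurations},\qquad \delta=\e\quad\text{otherwise}.
\]

A \emph{MAW family} is any collection of real solutions $R_\e$ of (\ref{ode}), indexed by positive values of $\e$ that accumulate at zero, such that
\begin{equation}
 \sup_{x\in\mathbb R}|R_\e(x)-U(x)|\to0\qquad(\e\to0)\,. \label{fam}
\end{equation}
We assume neither periodicity nor a rate of convergence.

Such families exist for every $k$ if the ratios $\kappa/\Omega$ are rational and $W$ is even about a node or an antinode of $U$. To see this, let $L$ be a common period of $U$ and $W$. In the first case, shoot from $R(0)=0$ to $R(L/2)=0$. The period of the unforced oscillator has nonzero derivative with respect to the amplitude, so the implicit function theorem applies. Odd reflection then gives a periodic solution. In the second case, use $R'(K)=R'(K+L/2)=0$ and even reflection. Under arithmetic conditions, quasiperiodic families arise from KAM tori and from the resonant tori of \cite{corsi}. Our proofs do not depend on how a family is obtained.

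Linearize (\ref{gp}) with $u=e^{-i\mu t}(R+u_1+iu_2)$, and put $(u_1,u_2)=(f,-ih)e^{-i\omega t}$. This gives
\begin{equation}
 L_+f=\omega h\,,\qquad L_-h=\omega f\,,\qquad L_\pm=-\partial_x^2+(2\pm1)gR^2+\e W-\mu\,. \label{bdg}
\end{equation}
Let $\Sigma(R)$ be the spectrum of (\ref{bdg}) on $L^2(\mathbb R)^2$, and define the growth rate
\[
 \Gamma(R)=\sup\{\Im\omega:\omega\in\Sigma(R)\}\,.
\]
The wave is spectrally unstable if $\Gamma(R)>0$.

\begin{theorem}\label{main}
For every configuration there is a set $\mathcal E\subset(0,1)$, with no accumulation point in $(0,1)$, such that every MAW family with $k\notin\mathcal E$ satisfies
\[
 \liminf_{\e\to0}\ \Gamma(R_\e)/\delta>0\,.
\]
For a two-color lattice with irrational $\kappa_2/\kappa_1$, the set $\mathcal E$ can be chosen independently of the position of the wave, and it is empty in the subharmonic case.
\end{theorem}

The proof occupies Sections \ref{slow} and \ref{sub}, where the lower bounds are made explicit. Throughout, error terms are uniform in $x\in\mathbb R$.

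We first extract a sharper consequence of (\ref{fam}). Near the orbit of $U$, write the unforced motion in action-angle variables as $R=\mathcal U(\varphi,J)$. Let $H_0(J)$ be its Hamiltonian and $\hat\Omega=H_0'$ its frequency. Thus $U=\mathcal U(\Omega x,J_0)$ and $\hat\Omega'(J_0)\neq0$.

The lattice adds $-\e W\mathcal U^2/2$ to the Hamiltonian. This term has harmonics $e^{i(2l\varphi+\kappa x)}$ with $l\in\Z$ and $\kappa\in\cK$. Since $\cK$ is finite, those divisors $2l\hat\Omega(J)+\kappa$ that are nonzero at $J_0$ are uniformly bounded away from zero near $J_0$. One canonical averaging step therefore removes the corresponding harmonics. It gives coordinates $(R,R')=\Psi_\e(\varphi,J,x)$, which differ from the old ones by $O(\e)$ together with their derivatives. The Hamiltonian becomes
\begin{equation}
 H_0(J)-\frac\e2\mathcal M(\varphi-\Omega x,J)+O(\e^2)\,,\qquad
 \mathcal M(\psi,J)=\av{W(x)\,\mathcal U^2(\Omega x+\psi,J)}\,. \label{nf}
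\end{equation}
The remainder estimate also holds for derivatives, and $\mathcal M\equiv0$ unless the configuration is subharmonic.

By (\ref{ode}) and interpolation, the convergence (\ref{fam}) holds with two derivatives. Along the wave, therefore, $J\to J_0$ and $\psi=\varphi-\Omega x\to0$. For both types of configuration, (\ref{nf}) gives $J'=O(\delta^2)$ and $\psi'=\hat\Omega(J)-\Omega+O(\delta^2)$. Integration over an interval of length $\eta/\delta$ yields
\[
 |\hat\Omega(J(x))-\Omega|\le 2\delta\eta^{-1}\sup|\psi|+O(\eta\delta)+O(\delta^2)\,.
\]
Letting $\e\to0$ and then $\eta\to0$, we obtain
\begin{equation}
 \varphi-\Omega x=o(1)\,,\qquad J-J_0=o(\delta)\,,\qquad \varphi'-\Omega=o(\delta)\,. \label{lock}
\end{equation}

\section{Slow Flows and Spatial Resonances}\label{slow}

\subsection{From the Slow Flow to the Spectrum}

We regard (\ref{bdg}) as a four-dimensional first-order system in $x$ and average it. The spectrum of a non-self-adjoint operator can shrink abruptly under a small perturbation, so the return from the averaged system to the exact one needs proof. We use the harmonicity of Lyapunov exponents off the spectrum, an idea familiar from the Thouless formula \cite{craig,wwyz}.

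We need two standard facts about $Y'=\mathcal A(x)Y$ with bounded continuous $\mathcal A$.
\begin{itemize}
\item The operator $\partial_x-\mathcal A:H^1(\mathbb R)\to L^2(\mathbb R)$ is invertible if and only if the system has an exponential dichotomy on $\mathbb R$ \cite{bag,sandstede}.
\item Such a dichotomy persists under uniformly small changes of $\mathcal A$. Its projections, as bounded functions of $x$, depend holomorphically on holomorphic parameters \cite{coppel,sandstede}.
\end{itemize}
If $\omega\notin\Sigma(R)$, the first-order form of (\ref{bdg}) is invertible. Indeed, by first solving the system associated with $\partial_x^2-1$, one reduces a general forcing to a forcing of the second-order equations.

\begin{lemma}\label{transfer}
Let $\omega_0$ be real. Suppose that, for each $z$ with $\Im z>0$, a linear change of variables brings (\ref{bdg}) at $\omega=\omega_0+\delta z$ to the form
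\begin{equation}
 Z'=\delta\,[\mathcal A(x,z)+o(1)]\,Z\,. \label{std}
\end{equation}
Assume that the change of variables and its inverse are bounded in $x$ for each $\e$, that $\mathcal A$ is almost periodic in $x$ and independent of $\e$, and that $M(z)=\av{\mathcal A(\cdot,z)}$ is polynomial in $z$. If, for some real $p$, $\det[M(z)-ip]$ is a nonzero polynomial with a root $z_0$ in the upper half-plane, then
\[
 \operatorname{dist}\big(\omega_0+\delta z_0,\Sigma(R_\e)\big)=o(\delta)\,.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there is a disc $\mathbb D$ about $z_0$ in the upper half-plane such that, along a sequence $\e\to0$, the system has a dichotomy for all $z\in\mathbb D$.

Fix one such $\e$. Let $T(x,z)$ be the transfer matrix from $0$ to $x$, and let $\Lambda T$ be the induced map on the full exterior algebra. Its norm is the product of the singular values of $T$ that exceed one. Given $z_1\in\mathbb D$, choose orthonormal bases of the unstable spaces at $z_1$ and apply the dichotomy projections at nearby $z$. The resulting bases are holomorphic in $z$ and uniformly well conditioned. In these bases, the determinant $d_x(z)$ of $T$ on the unstable space is holomorphic and nonzero. The dichotomy gives
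\[
 \log\|\Lambda T(x,z)\|=\log|d_x(z)|+O(1)
\]
for $x\ge0$ and $z$ near $z_1$. The harmonic functions $x^{-1}\log|d_x|$, $x\ge1$, are uniformly bounded there. By a diagonal argument, $(\delta x)^{-1}\log\|\Lambda T\|$ converges along some sequence $x\to\infty$ to a nonnegative harmonic function $\gamma_\e$ on $\mathbb D$.

Next fix $z$ and put
\[
 \mathcal B(x)=\delta\int_0^\infty e^{-\delta s}[\mathcal A(x-s,z)-M(z)]\,ds\,.
\]
Almost periodicity gives $\mathcal B=o(1)$, and $\mathcal B'=\delta(\mathcal A-M-\mathcal B)$. Hence $Z=(I+\mathcal B)\tilde Z$ turns (\ref{std}) into $\tilde Z'=\delta[M+o(1)]\tilde Z$. On the exterior algebra, $M$ induces a generator whose eigenvalues are the subset sums of the eigenvalues $\lambda_j(z)$ of $M$. Their largest real part is
\[
 \gamma(z)=\sum_j\max\{\Re\lambda_j(z),0\}\,.
\]
Gronwall's inequality gives $\gamma_\e(z)\le\gamma(z)+o(1)$. For the reverse inequality, shift the generator by a number slightly below $\gamma(z)$ and use the persistence of its dichotomy. Thus $\gamma_\e\to\gamma$ pointwise, and $\gamma$ is harmonic by Harnack's theorem.

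Finally, substitute $z=z_0+s^n$, with $n$ chosen so that all the $\lambda_j$ are holomorphic near $s=0$. Every summand of $\gamma$ is subharmonic in $s$ and their sum is harmonic, so every summand is harmonic. One eigenvalue equals $ip$ at $s=0$. Its summand attains its minimum there and so vanishes identically. The open mapping theorem then forces this eigenvalue to be constant. Hence $\det[M(z)-ip]\equiv0$, a contradiction.
\end{proof}

\subsection{Bloch Modes and Their Collisions}

At $\e=0$, problem (\ref{bdg}) is solved by squared Lax eigenfunctions \cite{bdn}. We use the following form, which is Hermite's solution of Lam\'e's equation multiplied by a plane wave. For nonzero real $\zeta$ and $\omega$ with $\omega^2=(\zeta^2-\mu)^2-4m$, set
\begin{equation}
 c=\frac{\zeta^2-\mu}2\,,\quad v=\frac\omega{2\zeta}\,,\quad
 \chi=\frac{v(U^2+c)}{U^2+v^2}\,,\quad
 h=\sqrt{U^2+v^2}\,e^{i\int_0^x\chi}\,,\quad f=\frac{h'}{i\zeta}\,. \label{mode}
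\end{equation}
Equation (\ref{U}) and the identity $(c-v^2)^2=v^4+\mu v^2+m$ give
\begin{equation}
 (U^2+v^2)h'=[UU'+iv(U^2+c)]h\,,\qquad h''=(2U^2-\mu)h+2ivh'\,. \label{hh}
\end{equation}
The second relation is $L_-h=\omega f$. Differentiating it and using both relations gives $L_+h'=2iv\zeta^2h$, which is $L_+f=\omega h$. Thus $y=(f,h)$ is a Bloch mode: it equals $e^{iqx}$ times a $2K$-periodic function, where $q=\av\chi$.

The form $[y,\tilde y]=-i(\bar y\cdot\tilde y'-\bar y'\cdot\tilde y)$ is independent of $x$ for solutions at the same real $\omega$. Evaluating it at $x=0$, and using $\Im(\bar hh')=v(U^2+c)$, we find
\begin{equation}
 n:=[y,y]=\frac{2\omega c}\zeta\,,\qquad \sigma:=\av{2\Re\bar fh}=\frac{\omega(\rho+c)}{\zeta^2}\,. \label{sig}
\end{equation}
The sign of $\sigma$ is the Krein signature. Taking the mean of the identity $[y,\partial_\omega y]'=2i\Re\bar fh$ gives
\begin{equation}
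 \frac{dq}{d\omega}=\frac\sigma n=\frac{\rho+c}{2\zeta c}\,,\qquad \frac{dq}{d\zeta}=\frac{2(\rho+c)}\omega\,. \label{dq}
\end{equation}

Now take $|\zeta_2|<1-k$ and $\zeta_1=\sqrt{2\mu-\zeta_2^2}>1+k$. These two modes share a frequency $\omega\in(0,k'^2]$. They have $c_1=-c_2>k>\rho$, so their signatures are opposite. The function $\chi_2=2\omega\zeta_2(U^2+c_2)/(4\zeta_2^2U^2+\omega^2)$ is analytic through $\zeta_2=0$, where it vanishes. From (\ref{dq}),
\[
 \frac{d(q_1-q_2)}{d\zeta_2}=\frac2\omega\Big[c_1-\rho-(c_1+\rho)\frac{\zeta_2}{\zeta_1}\Big]>0\,,
 \quad\text{because}\quad
 \frac{c_1-\rho}{c_1+\rho}>\frac{1-k}{1+k}>\frac{|\zeta_2|}{\zeta_1}\,.
\]
As $|\zeta_2|\to1-k$, we have $v_j\to0$ and $c_1\to k$. The function $|v_j|/(U^2+v_j^2)$ then concentrates at each node of $U$ with mass $\pi/k$. Hence $q_1\to\Omega$ and $q_2\to-\Omega\operatorname{sgn}\zeta_2$. It follows that, for each $\tau\in(0,1)$, exactly one value of $\zeta_2$ satisfies
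\begin{equation}
 q_1-q_2=2\Omega\tau\,, \label{coll}
\end{equation}
and that this value is analytic in $k$.

Until Section \ref{weak}, the configuration is not subharmonic. We can therefore choose $\tau\in(0,1)$ so that
\[
 \cK_\tau=\{\kappa\in\cK:\ \kappa+2\Omega\tau\in2\Omega\Z\}
\]
is nonempty. These are the lattice wavenumbers that couple the two modes in (\ref{coll}). To keep the other two modes out of the interaction, we require
\begin{equation}
 2q_1\,,\ 2q_2\,,\ q_1+q_2\ \notin\ (\cK\cup\{0\})+2\Omega\Z\,. \label{iso}
\end{equation}
In particular, $\zeta_2\neq0$. We verify (\ref{iso}) in Section \ref{nonres}.

\subsection{The Coupling Coefficient}

Put $\xi=\varphi/\Omega$. By (\ref{lock}),
\[
 R_\e(x)=U(\xi)+\e R_1(x)+o(\e)\,,\qquad \xi-x=o(1)\,,\qquad \xi'=1+o(\e)\,,
\]
where $R_1$ is the coefficient of $\e$ in the first component of $\Psi_\e(\Omega x,J_0,x)$. By (\ref{nf}), that curve solves the spatial equations up to $O(\e^2)$. Hence $L_+R_1=-WU$, where $L_+$ is taken at $\e=0$ in this subsection. The first-order corrections to the potentials in (\ref{bdg}) are
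\[
 W_+=W+12UR_1\,,\qquad W_-=W+4UR_1\,.
\]
Their wavenumbers lie in $\cK+2\Omega\Z$.

Let $y_1,\dots,y_4$ be the modes with parameters $\zeta_1,\zeta_2,-\zeta_1,-\zeta_2$ at the collision frequency $\omega$. The last two are the complex conjugates of the first two. The four Floquet multipliers are distinct, so the modes are orthogonal for $[\cdot,\cdot]$. In the exact problem at frequency $\omega+\e z$, substitute $(y,y')=\sum_jZ_j(x)\,(y_j(\xi),y_j'(\xi))$. Variation of constants gives
\[
 n_jZ_j'=-i\e\sum_l\big[W_+\bar f_jf_l+W_-\bar h_jh_l-z(\bar f_jh_l+\bar h_jf_l)+o(1)\big]Z_l\,,
\]
where uniform continuity lets us evaluate the modes at $x$. This has the form (\ref{std}). By (\ref{iso}), its mean splits into two $2\times2$ blocks. The diagonal terms containing $W_\pm$ have zero mean because $\cK$ misses $2\Omega\Z$. Consequently,
\begin{equation}
 \det M(z)=\Big(\frac{|C|^2-\sigma_1\sigma_2z^2}{n_1n_2}\Big)^2\,,\qquad
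 C=\av{W_+f_1\bar f_2+W_-h_1\bar h_2}\,. \label{det}
\end{equation}

To compute $C$, we first eliminate $R_1$. For a mode (\ref{mode}), define
\[
 S=h\,,\qquad Q=-h'/\zeta\,,\qquad P=2(U'h-Uh')/(i\omega)\,.
\]
Equations (\ref{hh}) imply
\begin{gather}
 S'=-\zeta Q\,,\qquad Q'=2UP+\zeta S\,,\qquad P'=2UQ\,, \label{x}\\
 (2U^2+\zeta^2-\mu)S+2\zeta UP=i\omega Q\,,\qquad 2U'S+2\zeta UQ=i\omega P\,. \label{t}
\end{gather}
Let $(P_1,Q_1,S_1)$ belong to $(\zeta_1,\omega)$, and let $(P_2,Q_2,S_2)$ belong to $(\zeta_2,-\omega)$. Then $S_1S_2=h_1\bar h_2$ and $Q_1Q_2=f_1\bar f_2$. Set
\[
 d=\zeta_1-\zeta_2>0\,,\qquad A=P_1S_2-S_1P_2\,,\qquad D=Q_1S_2-S_1Q_2\,.
\]
From (\ref{x}),
\begin{align}
 d\,D&=(P_1P_2-Q_1Q_2-S_1S_2)'\,,\qquad D'=2UA+d\,(Q_1Q_2+S_1S_2)\,, \label{DD}\\
 A''&=2U'D+4U^2A+2dU(P_1P_2+2Q_1Q_2+S_1S_2)+\zeta_1^2S_1P_2-\zeta_2^2P_1S_2\,. \notag
\end{align}
From (\ref{t}),
\begin{align*}
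 2U'D&=-i\omega(P_1Q_2+Q_1P_2)+2dUQ_1Q_2\,,\\
 (2U^2-\mu)A+\zeta_2^2P_1S_2-\zeta_1^2S_1P_2&=-i\omega(P_1Q_2+Q_1P_2)+2dUP_1P_2\,.
\end{align*}
Combining these identities gives $L_+A=-2dU(3Q_1Q_2+S_1S_2)$. Integration by parts now yields
\begin{equation}
 C=\av{W(Q_1Q_2+S_1S_2)}-\frac2d\av{R_1L_+A}=\frac1d\av{WD'}\,. \label{C}
\end{equation}
Only wavenumbers in $\cK_\tau$ contribute to this mean.

We evaluate it by residues. By (\ref{hh}), $h'/h$ is elliptic with periods $2K$ and $2iK'$. At the two simple zeros of $U^2+v^2$ in a period cell, $UU'=\pm iv(c-v^2)$, so its residues there are $1$ and $0$. In the variable $X=x-iK'$, we have $U=X^{-1}+O(X)$ and $h'/h=-X^{-1}+iv+O(X)$. Thus $h$ is meromorphic, with one pole and one zero per cell, and
\begin{equation}
 h=\frac rX\big(1+ivX+O(X^2)\big)\,,\qquad h(x+2iK')=e^{-2\ell}h(x)\,,\qquad
 \ell=\int_0^{K'}\chi(K+is)\,ds\in\mathbb R\,. \label{ell}
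\end{equation}
Comparing the poles in $h(x)\overline{h(\bar x)}=U^2+v^2$ gives $|r|=e^{-\ell}$.

Let $\ell_j$ be the value of $\ell$ for $(\zeta_j,\omega)$, and put $\ell_*=\ell_1-\ell_2$. Then $D$ is multiplied by $e^{-2\ell_*}$ under the shift $2iK'$. The residues $r_1,r_2$ of $S_1,S_2$ satisfy $|r_1r_2|=e^{-\ell_*}$. By (\ref{DD}), $D$ has no residue, so (\ref{ell}) gives
\[
 D=-\frac{r_1r_2}{\zeta_1\zeta_2}\Big(\frac d{X^3}+\frac{i\omega}{X^2}\Big)+O(1)\,.
\]
For $\kappa\in\cK_\tau$, integrate $e^{i\kappa x}D'$ around the rectangle with corners $\pm K$ and $\pm K+2iK'$. The vertical sides cancel, leaving
\begin{equation}
 \frac1d\av{e^{i\kappa x}D'}=\frac{\Omega\,r_1r_2e^{\ell_*}}{2\zeta_1\zeta_2}\,
 \frac{\kappa^2(\kappa+2\omega/d)}{\sinh(\kappa K'+\ell_*)}\,. \label{res}
\end{equation}
The denominator cannot vanish. If it did, $e^{i\kappa x}S_1S_2$ would be elliptic with a double pole at $iK'$, and its two zeros would sum to a period. The function $U^2$ would then take equal values at these zeros. But those values are $-v_1^2$ and $-v_2^2$, which differ.

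We insert (\ref{sig}), (\ref{C}) and (\ref{res}) into (\ref{det}) and apply Lemma \ref{transfer} with $p=0$. This proves the following bound.

\begin{theorem}\label{off}
Suppose that the configuration is not subharmonic and that the collision (\ref{coll}) satisfies (\ref{iso}). Then every MAW family obeys
\begin{equation}
 \liminf_{\e\to0}\frac{\Gamma(R_\e)}\e\ \ge\ \frac{\Omega\,|F|}{2\omega\sqrt{c_1^2-\rho^2}}\,,\qquad
 F=\sum_{\kappa\in\cK_\tau}w_\kappa\,\frac{\kappa^2(\kappa+2\omega/d)}{\sinh(\kappa K'+\ell_*)}\,. \label{rate}
\end{equation}
\end{theorem}

\subsection{Non-Resonant Waves}\label{nonres}

We first check (\ref{iso}) for an arbitrary non-subharmonic configuration. By (\ref{coll}), it excludes a locally finite set of values of $q_1/\Omega$, and this set does not depend on $k$. Equation (\ref{dq}) gives $0<dq_1/d\omega<1$, so
\[
 0<q_1-\Omega<\omega\le k'^2\,.
\]
As $k\to1$, $\Omega\sim\pi/[2\log(1/k')]$. The analytic function $q_1/\Omega$ therefore exceeds $1$ and tends to $1$, so it is not constant. Hence (\ref{iso}) fails only on a discrete set of $k$.

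Suppose that some positive $\kappa\in\cK$ is congruent modulo $2\Omega$ to no other element of $\cK$. We can then choose $\cK_\tau=\{\kappa\}$. Since $\omega$ and $d$ are positive, $F\ne0$, and the wave is unstable whenever (\ref{iso}) holds. This covers non-resonant waves. It also covers waves whose only resonances are of third or higher order in $\e$.

\subsection{Harmonic and Ultrasubharmonic Resonances}\label{harm}

At a harmonic resonance $\kappa_1=\Omega$, or an ultrasubharmonic resonance $\kappa_2\pm\kappa_1=2\Omega$, several terms in $F$ interfere. We show that they cannot cancel for all $k$, whatever the set $\cK_\tau$ and its nonzero coefficients may be.

Let $k\to1$ at a fixed configuration. Then
\[
 |\zeta_2|\le k'^2\,,\qquad \zeta_1=2+O(k'^2)\,,\qquad d=2+O(k'^2)\,,\qquad c_1=1-\tfrac12k'^2+O(k'^4)\,.
\]
On the path of integration in (\ref{ell}), $U^2=\mathrm{dn}^2(s+K',k')$. This lies in $[m,1]$ and has mean $1-\frac12k'^2+O(k'^4)$. It follows that
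\[
 \ell_1=\tfrac12K'\omega+O(k'^2\omega)\,,\qquad \ell_2=O(k'^4)\,\frac{|v_2|}{1+v_2^2}=O(k'^2\omega)\,.
\]
The last step uses $|v_2|/(1+v_2^2)=2\omega|\zeta_2|/(\zeta_2^2+k'^2)^2\le2\omega/k'^2$.

Write $1/\sinh s=\sum_{j\ge0}a_js^{2j-1}$, and recall that every $a_j$ is nonzero. Put $\eta=\Omega K'$, which tends to zero only logarithmically in $k'$. Define the moments $M_j=\sum_{\kappa\in\cK_\tau}w_\kappa(\kappa/\Omega)^j$, which do not depend on $k$. Expanding (\ref{rate}) to first order in $\omega$ gives
\[
 K'^3F=\sum_{j\ge0}a_jM_{2j+2}\,\eta^{2j+2}
 +K'\omega\sum_{j\ge0}\big(j+\tfrac12\big)a_jM_{2j+1}\,\eta^{2j+1}+O(k'^2\omega)\,.
\]
By the Vandermonde determinant, the $M_j$ with $j\geq1$ do not all vanish. If an even one is nonzero, the first such term dominates. Otherwise the first sum vanishes identically, and the first nonzero odd moment dominates. In both cases, $F\neq0$ for $k$ near $1$. Since $F$ is a quotient of analytic functions of $k$, its zeros are discrete. This proves the first assertion of Theorem \ref{main} for all non-subharmonic configurations.

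In a two-color lattice with irrational $\kappa_2/\kappa_1$, the set $\cK_\tau$ has at most two elements. (Otherwise both $\kappa_j$ would be odd multiples of $\Omega$.) Two terms of $F$ can cancel only if their moduli agree. Applying the preceding argument to the coefficients $(|w_\kappa|,\pm|w_{\kappa'}|)$ shows that this happens only on a discrete set of $k$. Moving the wave changes only the phases of the $w_\kappa$, so one exceptional set serves for all positions.

\subsection{Weak Nonlinearity}\label{weak}

The multiple scale analysis of \cite{pk} takes $g$ to be of the same order as $\e$. We now let $(\e,g)\to(0,0)$ in any manner, with $g$ of either sign. Normalize the unperturbed wave to $\sin x$. Assume that $\cK$ consists of rational numbers other than $\pm2$, and that $W$ is even about $0$ or $\pi/2$. Let $L$ be a common period of $W$ and $\sin x$.

Among $L$-periodic functions with the corresponding symmetry of $\sin x$, the kernel of $\partial_x^2+1$ is one-dimensional. The implicit function theorem gives a locally unique solution $(R,\mu)$ of (\ref{ode}) near $(\sin x,1)$ with $\av{R\sin x}=1/2$. It is analytic in $(\e,g)$. At $\e=0$ the same construction works among $\pi$-antiperiodic functions, so $R^2$ then has period $\pi$.

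In the variables $(f+h,f-h)$, problem (\ref{bdg}) has the operator
\[
 \begin{pmatrix}L_0-\omega&gR^2\\ gR^2&L_0+\omega\end{pmatrix},\qquad L_0=\tfrac12(L_++L_-)\,.
\]
Choose $\tau\in(0,1)$ with $2\tau\in(2\pi/L)\Z$, and suppose that $s=\sqrt{1-\tau^2}$ is irrational. Work with functions of the form $e^{ipx}$ times an $L$-periodic function. At $\e=g=0$, $p=s+\tau$ and $\omega=2\tau s$, the kernel is spanned by $(e^{i(s+\tau)x},0)$ and $(0,e^{i(s-\tau)x})$. The irrationality of $s$ excludes the two reflected waves.

Lyapunov-Schmidt reduction gives a $2\times2$ matrix that is analytic in $(\omega,p,\e,g)$ and Hermitian for real arguments. Its off-diagonal entries vanish when $g=0$. They also vanish when $\e=0$, because translation by $\pi$ then commutes with the operator and acts differently on the two kernel vectors. These entries therefore equal $\e g[C_0+o(1)]$ and $\e g[\bar C_0+o(1)]$ for some constant $C_0$.

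By second-order perturbation theory, $C_0$ is the coefficient of $\e$ in $\av{\sin^2x\;e^{i(\tau+s)x}e^{i(\tau-s)x}}$ after each of the four plane-wave factors is replaced according to
\[
 e^{iqx}\ \longmapsto\ e^{iqx}\Big[1-\e\sum_\kappa\frac{w_\kappa e^{i\kappa x}}{\kappa(\kappa+2q)}\Big]\,.
\]
A wavenumber $\kappa$ that balances four plane waves contributes $-(w_\kappa/\kappa)\sum_q(\kappa+2q)^{-1}$. The constant term of $\sin^2x$ has weight $1/2$ and requires $\kappa=-2\tau$, for which this expression is $w_\kappa/[2(1-\tau^2)]$. The other two terms have weight $-1/4$ and require $\kappa=\pm2-2\tau$, for which it is $-w_\kappa/(2\tau^2)$. With $w_\kappa=0$ for $\kappa\notin\cK$, we obtain
\begin{equation}
 C_0=\frac{w_{-2\tau}}{4(1-\tau^2)}+\frac{w_{2-2\tau}+w_{-2-2\tau}}{8\tau^2}\,. \label{C0}
\end{equation}

The two diagonal entries have simple real zeros $\omega_{1,2}(p,\e,g)$. At $\e=g=0$, these are $p^2-1$ and $1-(p-2\tau)^2$. Their difference has $p$-derivative $4s\neq0$, so we can choose a real $p(\e,g)$ for which they coincide. Put $\omega=\omega_1+|\e g|z$. The determinant divided by $(\e g)^2$ then converges locally uniformly to $-z^2-|C_0|^2$, and Hurwitz's theorem gives the following.

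\begin{theorem}\label{small}
Under the assumptions of this subsection, $\Gamma(R)\ge|\e g|\,(|C_0|+o(1))$ as $(\e,g)\to(0,0)$.
\end{theorem}

This applies to all three resonances found by the multiple scale analysis of \cite{pk}. The table below takes $V_2=2V_1$, and its first two rows are the lattices of Figs.~2 and 3 of that paper. The bounds follow from (\ref{C0}) and the triangle inequality, so they hold at both symmetric positions.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
Resonance & $(\kappa_1,\kappa_2)$ & $\tau$ & Lower bound on $|C_0|$\\ \hline
Harmonic & $(1,4)$ & $1/2$ & $|V_1|/12$\\
Additive ultrasubharmonic & $(1/2,3/2)$ & $1/4$ & $28|V_1|/15$\\
Subtractive ultrasubharmonic & $(1,3)$ & $1/2$ & $|V_1|/12$\\ \hline
\end{tabular}
\end{center}

\section{Hamiltonian Averaging and Subharmonic Resonances}\label{sub}

We return to $g=2$ and consider a subharmonic configuration, so that $\delta=\sqrt\e$. Any number of the lattice wavenumbers may be resonant, and the others are arbitrary. The relevant collision now occurs at zero frequency, so we set $\omega=\delta z$.

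\subsection{Translation and Phase Variables}

At $\e=0$, the equations $L_\pm y=0$ have the solutions $y_+=U'$ and $y_-=U$. By Floquet theory, each has a second solution $\hat y_\pm+\alpha_\pm xy_\pm$, where $\hat y_\pm$ is $2K$-antiperiodic and the Wronskian is one. We continue these pairs to $\e>0$ as follows.

The equation $L_+f=0$ is the variational equation of (\ref{ode}). We therefore write
\[
 (f,f')=a_+\,\Omega\,\partial_\varphi\Psi_\e+\delta\,b_+\,\Omega^{-1}\partial_J\Psi_\e\,,
\]
with the derivatives evaluated along the wave. The frame $(\Omega\,\partial_\varphi\Psi_\e,\Omega^{-1}\partial_J\Psi_\e)$ has determinant one. By (\ref{lock}), the first components of its columns are $R_\e'+o(\delta)$ and $\hat y_++o(1)$. Here we take $\hat y_+=\Omega^{-1}\partial_J\mathcal U(\Omega x,J_0)$, so that $\alpha_+=\hat\Omega'(J_0)/\Omega^2$. Linearizing the flow of (\ref{nf}) shows that, at $\omega=0$,
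\[
 a_+'=\delta\alpha_+b_++o(\delta)\,,\qquad b_+'=\delta\,\Pi_+a_++o(\delta)\,,\qquad
 \Pi_+=\tfrac12\Omega^2\mathcal M_{\psi\psi}(0,J_0)=\tfrac12\av{W''U^2}\,.
\]
In such equations, $o(\delta)$ denotes linear terms whose coefficients are $o(\delta)$.

For $(h,h')$, we use coordinates $(a_-,\delta b_-)$ in a frame whose first column is $(R_\e,R_\e')$. The second column is $(\hat y_-,\hat y_-'+\alpha_-U)$, rescaled to make the determinant one. The first column solves $L_-h=0$ exactly, and the transformed coefficient matrix is traceless, so only its upper right entry is nonzero. The frame converges in $C^1$. Hence, at $\omega=0$, we have $a_-'=\delta[\alpha_-+o(1)]b_-$ and $b_-'=0$. We set $\Pi_-=0$.

Let $N=U^2/2$ and $G_\pm=\hat y_\pm/y_\pm$, so that $\hat y_\pm y_\mp=N'G_\pm$. Restoring the right-hand sides of (\ref{bdg}) gives
\begin{align*}
 a_\pm'&=\delta(\alpha_\pm b_\pm+zN'G_\pm a_\mp)+o(\delta)\,,\\
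 b_\pm'&=-zR_\e R_\e'\,a_\mp+\delta(\Pi_\pm a_\pm-zN'G_\mp b_\mp)+o(\delta)\,.
\end{align*}
The substitution $B_\pm=b_\pm+\frac12zR_\e^2a_\mp$ removes the terms of order one. The result has the form (\ref{std}):
\begin{align}
 a_\pm'&=\delta\big[\alpha_\pm B_\pm+z(N'G_\pm-\alpha_\pm N)a_\mp\big]+o(\delta)\,,\notag\\
 B_\pm'&=\delta\big[\Pi_\pm a_\pm-z(N'G_\mp-\alpha_\mp N)B_\mp
 +z^2\big((N^2)'G_\mp-\alpha_\mp N^2\big)a_\pm\big]+o(\delta)\,. \label{aB}
\end{align}

\subsection{Averages over the Duffing Orbit}

The displayed coefficients in (\ref{aB}) are periodic and analytic near the real axis. We may therefore average them along a line slightly above that axis, which avoids the poles of $G_\pm$. The Wronskian relation reads $G_\pm'=y_\pm^{-2}-\alpha_\pm$. Integration by parts gives
\[
 \av{(N^j)'G_\pm-\alpha_\pm N^j}=-\av{N^jy_\pm^{-2}}\,,\qquad j=0,1,2\,.
\]
The function $U^2$ has no residues, so its mean is $\rho$ on every horizontal line that avoids its poles. The shift formulas for $iK'$, $K$ and $K+iK'$ then give
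\[
 \Big\langle\frac1{U^2}\Big\rangle=\frac\rho m\,,\qquad
 \Big\langle\frac1{1-U^2}\Big\rangle=\frac{1-\rho}{1-m}\,,\qquad
 \Big\langle\frac1{m-U^2}\Big\rangle=-\frac{m-\rho}{m(1-m)}\,.
\]
Put $I_j=\av{U^{2j}/U'^2}$ and $\Delta=2m-\mu\rho>0$. Partial fractions and (\ref{U}) yield
\[
 I_0=-\frac\Delta{m(1-m)^2}\,,\qquad I_1=-\frac{\mu-2\rho}{(1-m)^2}\,,\qquad I_2=mI_0\,.
\]
With a dot denoting differentiation in $\delta x$, the slow flow is
\begin{align}
 \dot a_+&=I_0B_+-\tfrac12zI_1a_-\,, & \dot B_+&=(\Pi_+-\tfrac14\rho z^2)a_++\tfrac12zB_-\,,\notag\\
 \dot a_-&=(\rho/m)B_--\tfrac12za_+\,, & \dot B_-&=\tfrac12zI_1B_+-\tfrac14z^2I_2a_-\,. \label{flow}
\end{align}

\subsection{Dispersion Relation and Growth Rates}

Eliminating $B_\pm$ from (\ref{flow}), and using $I_2-I_1^2/I_0=(m-\rho^2)/\Delta$, gives
\begin{align*}
 \frac{\ddot a_+}{I_0}-\frac{\beta z}2\dot a_--\Big[\Pi_++\frac{m-\rho^2}{4\rho}z^2\Big]a_+&=0\,,\\
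 \frac m\rho\ddot a_-+\frac{\beta z}2\dot a_++\frac{m-\rho^2}{4\Delta}z^2a_-&=0\,,
\end{align*}
where $\beta=m/\rho-I_1/I_0=2m(1-\rho)(m-\rho)/(\rho\Delta)$. Up to a nonzero factor, the equation $\det[M(z)-ip]=0$ is therefore
\begin{equation}
 (z^2-s_+^2p^2-\nu)(z^2-s_-^2p^2)+\theta\,(s_-^2-s_+^2)\,p^2z^2=0\,, \label{disp}
\end{equation}
with
\[
 \nu=-\frac{4\rho\,\Pi_+}{m-\rho^2}\,,\quad
 \theta=\frac{(1-\rho)(m-\rho)}{m-\rho^2}\,,\quad
 s_+^2=\frac{4m\rho(1-m)^2}{\Delta(m-\rho^2)}\,,\quad
 s_-^2=\frac{4m\Delta}{\rho(m-\rho^2)}\,.
\]
The first factor in (\ref{disp}) describes oscillations of the pinned nodes, and the second describes sound. At every amplitude,
\[
 \theta>0\,,\qquad s_-^2-s_+^2=\frac{16m^2\theta}{\rho\Delta}>0\,.
\]

If $\nu<0$, we take $p=0$ and obtain the root $z=i\sqrt{|\nu|}$. If $\nu>0$, the faster sound branch crosses the pinned branch at $p^2=\nu/(s_-^2-s_+^2)$. There, (\ref{disp}) becomes $(z^2-s_-^2p^2)^2+\theta\nu z^2=0$, whose left side has the factor
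\[
 z^2-i\sqrt{\theta\nu}\,z-s_-^2p^2\,.
\]
The roots of this factor sum to $i\sqrt{\theta\nu}$, so one of them has imaginary part at least $\frac12\sqrt{\theta\nu}$. Lemma \ref{transfer} applies in both cases. To evaluate $\nu$, recall that the Fourier coefficient of $U^2$ at a nonzero $\kappa\in2\Omega\Z$ is $-\Omega\kappa/\sinh(\kappa K')$. We have proved the following.

\begin{theorem}\label{on}
For a subharmonic configuration, let
\[
 \nu=-\frac{2\rho\,\Omega}{m-\rho^2}\sum_{\kappa\in\cK\cap2\Omega\Z}\frac{w_\kappa\,\kappa^3}{\sinh(\kappa K')}\,.
\]
Every MAW family obeys
\[
 \liminf_{\e\to0}\frac{\Gamma(R_\e)}{\sqrt\e}\ \ge\
 \begin{cases}\sqrt{|\nu|}\,,&\nu<0\,,\\[2pt] \frac12\sqrt{\theta\nu}\,,&\nu>0\,.\end{cases}
\]
\end{theorem}

At $z=0$, the slow flow gives $\ddot a_+=I_0\Pi_+a_+$. The case $\nu<0$ thus corresponds to the centers of the resonance islands, which are the period-multiplied states of \cite{pk}. For periodic lattices, their instability (without the rate) is also given by the criterion of \cite{br}. The case $\nu>0$ corresponds to the saddles, where that criterion does not apply.

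It remains to determine when $\nu$ can vanish. Along a MAW family, $J$ is bounded and $J'=\frac\e2[\mathcal M_\psi(0,J_0)+o(1)]$. This forces $\mathcal M_\psi(0,J_0)=0$, that is, $\av{W'U^2}=0$. If also $\nu=0$, then
\[
 \sum\frac{\kappa^2\,\Im w_\kappa}{\sinh(\kappa K')}=0=\sum\frac{\kappa^3\,\Re w_\kappa}{\sinh(\kappa K')}\,,
\]
where the sums run over the positive elements of $\cK\cap2\Omega\Z$. Both sums are analytic in $k$. As $k\to0$, we have $\Omega K'\to\infty$, so each sum is dominated by its smallest $\kappa$ with a nonzero coefficient. At least one of the sums is therefore not identically zero, and their common zeros are discrete.

If only one positive wavenumber is resonant, there are no common zeros. This is always the situation in a quasiperiodic two-color lattice, so the proof of Theorem \ref{main} is complete.

There are also no exceptional amplitudes for symmetric subharmonic waves when $\kappa_2=3\kappa_1$ and $V_1V_2>0$, which is the lattice used for these resonances in \cite{pk}. In that case, all terms of $\nu$ have the same sign.

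\section{Conclusions}\label{conc}

We have proved that a shallow superlattice makes the real periodic waves of a repulsive BEC spectrally unstable, apart from a discrete set of amplitudes. The result holds for periodic and quasiperiodic lattices, both on and off resonance. The growth rate is at least of order $\sqrt\e$ at subharmonic resonances and at least of order $\e$ elsewhere, with explicit constants. For weak nonlinearity of either sign, the three resonant examples of Section \ref{weak} have growth rates at least of order $|\e g|$.

If the wave and the lattice share a period $L$, then $\Sigma(R)$ consists of Bloch eigenvalues that vary continuously with the Floquet exponent. An unstable wave is therefore also unstable on every sufficiently long ring whose length is a multiple of $L$. A short ring can miss the unstable exponents, and a short run can miss the slow growth. Our theorems thus do not contradict the simulations in \cite{pk}, but they show that the stability observed there does not extend to long condensates in the shallow-lattice limit.

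We have not decided stability at the exceptional amplitudes or quantified how small $\e$ must be, and we have treated the joint limit of small $g$ and $\e$ only for periodic lattices. The nonlinear development of these instabilities also remains open.

\end{document}
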